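\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\EkA}{\ensuremath{\exists^k\forall^*}}
\newcommand{\EAkW}[1]{\ensuremath{\exists^*\forall^k\text{-W[#1]}}}
\newcommand{\WSat}{\ensuremath{\exists^k\forall^*\text{-\textsc{WSat}}}}
\newcommand{\Gap}{\textsc{Gap-WSat}}
\newcommand{\Unsat}{\textsc{Unsat}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\probdef}[1]{\begin{center}\fbox{\parbox{0.9\linewidth}{#1}}\end{center}}

\title{A Sharp Gap Version of the Collapse of the $k$-$*$ Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Some problems at the second level of the Polynomial Hierarchy can be passed to a SAT solver by a fixed-parameter tractable (fpt) reduction. De Haan and Szeider introduced the class \EkA{} to identify problems for which this is unlikely. The class rests on their collapse theorem: deciding whether some assignment of weight~$k$ makes a 3DNF formula valid is as hard as the same question for circuits.

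We strengthen this theorem to a gap theorem and determine how large the gap can be. Consider 3DNF formulas with $n$ existential variables, each occurring once and positively, and let $g$ be computable and nondecreasing. Distinguishing formulas with a solution of weight $k$ from formulas with no solution of weight at most $n^{1-g(k)/k}$ is \EkA-complete if $g$ is unbounded, and fpt-reducible to unsatisfiability if $g$ is bounded. Completeness also holds for weight $k$ versus $m^{1-\eps}$, where $m$ is the size of the formula. A randomized reduction achieves the latter exponent in terms of $n$ without changing $k$. We obtain corresponding results for implicant cores, answer set programming, and monotone circuit satisfiability. Finally, we show that an fpt-reduction from these gap problems to unsatisfiability would yield subexponential SAT encodings of quantified circuits with any fixed number of alternations.
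\end{abstract}

\section{Introduction}

Encoding a problem in propositional logic and calling a SAT solver is a standard way to solve it. For $\Sigma_2^{\rm P}$-complete problems, polynomial-time encodings are not expected to exist. One can still hope for an encoding that takes time $f(k)m^{O(1)}$, where $m$ is the input size and $k$ is a small parameter.

De Haan and Szeider~\cite{HS13,HS17} developed a hardness theory for such encodings. Its $k$-$*$ hierarchy is defined by formulas $\exists X.\forall Y.C$ in which exactly $k$ variables of $X$ must be set to true. The levels correspond to the weft of the circuit $C$. Their central structural theorem says that all levels coincide, because 3DNF formulas are as hard as arbitrary circuits. The resulting class is \EkA, and their completeness results for it are built on this theorem.

The collapse theorem concerns solutions of weight exactly $k$. In many applications every superset of a solution is a solution, and a larger answer would be acceptable. For instance, suppose that $k$ out of $n$ assumptions suffice to make a formula valid. Can a SAT solver, after fpt-time preprocessing, at least distinguish this from the case where more than $\sqrt n$ or $n^{0.99}$ assumptions are needed? We determine the exact point at which this becomes possible.

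\paragraph{New Contributions}
Our main result, Theorem~\ref{thm:main}, shows that the collapse persists when no-instances have no solution of weight at most $\ell$, for $\ell$ almost as large as the input. Table~\ref{tab} gives an overview. The theorem of de Haan and Szeider follows from the case $\ell=k$. A simple grouping of variables gives an fpt-reduction to \Unsat{} when $\ell\ge n^{1-O(1)/k}$. We prove completeness as soon as the constant is replaced by any unbounded computable nondecreasing function of $k$.

\begin{table}[h]
\centering
\begin{tabular}{ll}
\toprule
Weight $\ell$ excluded in no-instances & Complexity\\
\midrule
$k$ & \EkA-complete~\cite{HS13}\\
$m^{1-\eps}$, for any fixed $\eps>0$ & \EkA-complete (Theorem~\ref{thm:main}(c))\\
$n^{1-g(k)/k}$, with $g$ unbounded & \EkA-complete (Theorem~\ref{thm:main}(a))\\
$n^{1-g(k)/k}$, with $g$ bounded & in para-co-NP (Theorem~\ref{thm:main}(b))\\
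\bottomrule
\end{tabular}
\caption{Weight $k$ versus weight above $\ell$, for formulas of size $m$ with $n$ existential variables.}
\label{tab}
\end{table}

We complement this in three ways. First, under randomized reductions that preserve $k$, the gap problem is equivalent to the exact problem on about $n/\ell$ variables (Theorem~\ref{thm:random}). Second, our construction shows that minimum monotone circuit satisfiability is W[P]-hard to approximate within $m^{1-\eps}$ (Corollary~\ref{cor:wp}). Third, we strengthen the evidence that \EkA{} differs from para-co-NP. In~\cite{HS13}, equality is shown to give a subexponential reduction from 3DNF formulas with one quantifier alternation to \Unsat. We extend this to circuits with any fixed number of alternations, and prove a converse (Theorem~\ref{thm:evidence}).

\paragraph{Related Work}
The framework is developed further in~\cite{HS17,Haan16}. We know of no earlier gap version of its completeness results. The closest work concerns monotone circuits without universal variables. Following~\cite{AR08,EGG08}, Marx~\cite{Marx13} excluded fpt-approximation within any computable function of $k$, unless $\mathrm{FPT}=\mathrm{W[P]}$. Guruswami, Lin, Ren and Zheng~\cite{GLRZ26} and Lin and Zheng~\cite{LZ26} have recently studied circuits of small depth. To our knowledge, no ratio $m^\delta$ with $\delta>0$ independent of $k$ had been excluded under this assumption.

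In classical complexity, Umans~\cite{Umans99} used dispersers to prove polynomial inapproximability of $\Sigma_2^{\rm P}$ minimization problems; see also~\cite{TUZ07}. The optimum in those reductions grows with the input, so they do not bound our parameter.

Our proof combines known tools. Lemma~\ref{lem:init} is Marx's hashing argument, applied to sets of polynomial size. Lemma~\ref{lem:product} is the self-composition of monotone circuits from~\cite{ABMP01,Umans99}. Lemma~\ref{lem:condense} uses a condenser of constant degree~\cite{BKSSW10,Raz05}, in the point--line form of Zuckerman~\cite{Zuck07}. Zuckerman also follows condensing by an expander walk, as we do in Lemma~\ref{lem:walk}.

What is new is the resulting threshold, which depends on the order of these steps. Condensing improves the exponent of the gap, but leaves very few variables. For that very reason, self-composition can then restore their number at polynomial cost. The walk comes last, so that an exponent of $1-2/d$ costs only a factor linear in $d$ in the weight.

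\paragraph{Structure of the Paper}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:gap} proves the main theorem, and Section~\ref{sec:random} its randomized counterpart. Section~\ref{sec:appl} contains the applications. Section~\ref{sec:relating} relates the gap problems to subexponential reductions, and Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Parameterized Complexity Theory}

We follow~\cite{FG06}. An \emph{fpt-reduction} is a many-one reduction that runs in time $f(k)m^{O(1)}$, for a computable $f$, and bounds the new parameter by a computable function of $k$. The class para-co-NP consists of the problems with an fpt-reduction to \Unsat, the set of unsatisfiable propositional formulas. A reduction from a promise problem needs to be correct only on inputs that satisfy the promise. A reduction to a promise problem must produce such inputs.

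As in~\cite{HS13}, $o(n)$ denotes a function bounded by $n/\iota(n)$, with $\iota$ computable, nondecreasing and unbounded. By weakening such bounds, we may take all running times to be monotone and time-constructible. Logarithms are binary, and $[n]=\{1,\dots,n\}$.

\subsection{Weighted Quantified Boolean Satisfiability}

We write circuits with binary conjunctions and disjunctions, the constants $0$ and $1$, and negations on inputs only. Every circuit can be brought into this form in polynomial time. The \emph{size} of a circuit is its number of nodes, where every variable has one input node. The size of a DNF formula is its number of literal occurrences.

For $\varphi=\exists X.\forall Y.C$, a set $S\subseteq X$ is a \emph{solution} if $C$ holds for all assignments to $Y$ when exactly the variables in $S$ are true. Its \emph{weight} is $|S|$.

\probdef{\WSat\\
\emph{Instance:} A quantified circuit $\varphi=\exists X.\forall Y.C$ and an integer $k$.\\
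\emph{Parameter:} $k$.\\
\emph{Question:} Does $\varphi$ have a solution of weight $k$?}

The closure of this problem under fpt-reductions is the top level of the $k$-$*$ hierarchy, which we denote by \EkA. The collapse theorem of~\cite{HS13} says that the problem remains complete when $C$ is in 3DNF, and hence of weft~1. We will not use that theorem. We always assume $1\le k\le|X|$, as the other cases reduce trivially to this one. The class \EAkW{P} is defined in the same way, with the weight restriction on $Y$ instead of $X$.

We call $\varphi$ \emph{positive} if no variable of $X$ is negated in $C$. Supersets of solutions are then solutions. Let $\opt(\varphi)$ be the least weight of a solution, or $\infty$ if there is none. We say that $\varphi$ is in \emph{normal form} if $C$ is in 3DNF, every variable of $X$ occurs exactly once and positively, and $X$ is a solution.

\probdef{\Gap\\
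\emph{Instance:} A formula $\varphi=\exists X.\forall Y.\psi$ in normal form, of size $m$, with $|X|=n$, and integers $1\le k\le\ell\le n$. It is promised that $\opt(\varphi)\le k$ or $\opt(\varphi)>\ell$.\\
\emph{Parameter:} $k$.\\
\emph{Question:} Is $\opt(\varphi)\le k$?}

This problem is in \EkA, since dropping $\ell$ is a reduction to \WSat.

\subsection{Incidences}

Stevens and de Zeeuw~\cite{SdZ17} proved that $a$ points and $b$ lines in $\F_p^2$ have $O(a^{11/15}b^{11/15})$ incidences, provided that $a^{7/8}<b<a^{8/7}$ and $a^{-2}b^{13}\ll p^{15}$. We need the following special case.

\begin{proposition}[\cite{SdZ17}]\label{prop:inc}
There is a constant $K\ge1$ such that, for every prime $p$ and every $1\le M\le2p^{4/3}$, at most $M$ points and at most $M$ lines in $\F_p^2$ have at most $KM^{22/15}$ incidences.
\end{proposition}

To obtain it, enlarge both sets to $\lfloor M\rfloor$ elements and note that $M^{11}=O(p^{44/3})=o(p^{15})$. Small values of $p$ and $M$ are absorbed in $K$.

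\section{Collapse of the $k$-$*$ Hierarchy with a Gap}\label{sec:gap}

\begin{theorem}[Gap collapse]\label{thm:main}
Let $g:\mathbb N\to\mathbb N$ be computable and nondecreasing.
\begin{enumerate}
\item[(a)] If $g$ is unbounded, then \Gap{} restricted to $\ell\ge n^{1-g(k)/k}$ is \EkA-complete. This holds even if $m\le n^c$, for an absolute constant $c$.
\item[(b)] If $g$ is bounded, then \Gap{} restricted to $\ell\ge n^{1-g(k)/k}$ is in para-co-NP.
\item[(c)] For every fixed $0<\eps<1$, \Gap{} restricted to $\ell\ge m^{1-\eps}$ is \EkA-complete.
\end{enumerate}
\end{theorem}

We begin with the upper bound. The two hardness results then follow from a sequence of lemmas.

\subsection{A Reduction to Unsatisfiability}

\begin{proposition}\label{prop:blocks}
\Gap{} reduces in polynomial time to an instance of \WSat{} with the same parameter and at most $3kn/\ell$ existential variables. It reduces to \Unsat{} in time $(3kn/\ell)^km^{O(1)}$.
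\end{proposition}
\begin{proof}
Let $w=\lfloor\ell/k\rfloor\ge\ell/(2k)$. Partition $X$ into $\lceil n/w\rceil$ blocks of at most $w$ variables. The number of blocks lies between $k$ and $3kn/\ell$. Replace all variables of each block by a single variable.

If $\opt(\varphi)\le k$, then a solution is contained in a union of $k$ blocks, and this union is a solution. Conversely, a union of $k$ blocks has at most $\ell$ elements, so it is not a solution if $\opt(\varphi)>\ell$. This proves the first claim.

For the second, take one copy of $\neg\psi[S]$ for each union $S$ of $k$ blocks, each with its own copy of $Y$. The conjunction of these copies is unsatisfiable exactly if some $S$ is a solution.
\end{proof}

If $\ell\ge n^{1-c/k}$ for a constant $c$, the running time is at most $(3k)^kn^cm^{O(1)}$. This proves Theorem~\ref{thm:main}(b).

\subsection{Encodings}

For the rest of this section, fix an instance $I=(\exists U.\forall Y.C,k)$ of \WSat. Let $s=2^b$, where $b$ is the least multiple of $k$ such that $s$ is at least the size of $C$ and at least a threshold $s_0$. The threshold is computable from $k$, and is chosen to meet the finitely many requirements that we introduce by ``for large $s$.'' Thus time $s^{O(1)}$ is fpt-time. All exponents hidden in $s^{O(1)}$ are absolute constants.

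Construct a circuit $B(z_1,\dots,z_k,Y)$ of size $s^{O(1)}$, where each $z_j\in\{0,\dots,s-1\}$ is given by $b$ bits. It outputs $1$ if the $z_j$ are the indices of $k$ distinct variables of $U$, and $C$ holds when exactly these variables of $U$ are true. Call a tuple $z$ \emph{good} if $\forall Y.B(z,Y)$ is true. Then $I$ is a yes-instance if and only if a good tuple exists.

An \emph{$(N,a,\ell)$-encoding} is a positive quantified circuit $\varphi$ with $N$ existential variables such that
\[
\opt(\varphi)\le a\ \text{ if $I$ is a yes-instance},\qquad
\opt(\varphi)>\ell\ \text{ if $I$ is a no-instance}.
\]
Here $\ell\ge1$ may be real. We are always free to increase $a$ or to decrease $\ell$.

We will use the following identity. Suppose that $G(Z,Y_0)$ is positive in $Z$, and that $Y_0,\dots,Y_r$ are disjoint. Then
\begin{equation}\label{eq:commute}
\forall Y_0\cdots\forall Y_r.\,G\bigl(F_1(X,Y_1),\dots,F_r(X,Y_r),Y_0\bigr)
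\ \equiv\
\forall Y_0.\,G\bigl(\forall Y_1.F_1,\dots,\forall Y_r.F_r,Y_0\bigr).
\end{equation}
Indeed, for fixed $X$ the values of all $F_i$ can be minimized simultaneously, and this minimizes $G$ for every $Y_0$.

\begin{lemma}[Substitution]\label{lem:subst}
Let $h_1,\dots,h_D:[N]\to[q]$. Suppose that for all $T_1,\dots,T_D\subseteq[q]$ of size at most $\ell'$, at most $\ell$ indices $i$ satisfy $h_j(i)\in T_j$ for all $j$. Then an $(N,a,\ell)$-encoding can be turned into a $(Dq,Da,\ell')$-encoding by adding $O(D(N+q))$ nodes.
\end{lemma}
\begin{proof}
Introduce variables $x_{j,v}$ for $j\in[D]$ and $v\in[q]$. Replace each old variable $x_i$ by $\bigwedge_j x_{j,h_j(i)}$. An old solution $S$ gives the new solution $\{x_{j,h_j(i)}:x_i\in S,\ j\in[D]\}$, of weight at most $D|S|$.

Conversely, let $S'$ be a new solution of weight at most $\ell'$, and put $T_j=\{v:x_{j,v}\in S'\}$. By assumption, at most $\ell$ of the conjunctions are true under $S'$. The corresponding old variables form a solution, so $I$ is a yes-instance.
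\end{proof}

\begin{lemma}[Powering]\label{lem:product}
Let $N\ge2$ and $r\ge1$. An $(N,a,\ell)$-encoding of size $m$ can be turned into an $(N^r,a^r,\ell^r)$-encoding of size at most $2mN^{r-1}$.
\end{lemma}
\begin{proof}
Let $\varphi_1$ be the given encoding. Obtain $\varphi_r$ from $\varphi_1$ by replacing each existential variable with a copy of the circuit of $\varphi_{r-1}$, on fresh existential and universal variables. The size is at most $m(1+N+\dots+N^{r-1})\le 2mN^{r-1}$.

For a set $S$ of existential variables of $\varphi_r$, let $J$ be the set of copies in which $S$ induces a solution. By~\eqref{eq:commute}, $S$ is a solution of $\varphi_r$ if and only if $J$ is a solution of $\varphi_1$.

We argue by induction. If $I$ is a yes-instance, choose solutions of weight at most $a^{r-1}$ in the at most $a$ copies given by a solution of $\varphi_1$. If $I$ is a no-instance and $S$ is a solution, then $|J|>\ell$, and each copy in $J$ contains more than $\ell^{r-1}$ elements of $S$. Hence $|S|>\ell^r$.
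\end{proof}

\begin{lemma}[Normal form]\label{lem:nf}
An $(N,a,\ell)$-encoding of size $m$ with $\ell<N$ can be turned into an $(N,a,\ell)$-encoding in normal form of size $O(m)$.
\end{lemma}
\begin{proof}
Let the encoding be $\exists X.\forall Y.F$. First replace $F$ by $F\vee\bigwedge_{x\in X}x$. Now $X$ is a solution, and we still have an encoding because $N>\ell$.

Next we apply a one-sided version of the Tseitin transformation used in~\cite{HS13}. Add a universal variable $e_v$ for every node $v$. Let $\psi$ consist of the following terms:
\begin{itemize}
\item $\lambda\wedge\neg e_v$, if $v$ is labeled by a literal $\lambda$, and $\neg e_v$, if $v$ is the constant $1$;
\item $e_u\wedge e_w\wedge\neg e_v$, if $v=u\wedge w$;
\item $e_u\wedge\neg e_v$ and $e_w\wedge\neg e_v$, if $v=u\vee w$;
\item $e_o$, where $o$ is the output node.
\end{itemize}
Each variable of $X$ occurs exactly once and positively. Fix an assignment to $X\cup Y$. If $F$ is false, setting each $e_v$ to the value of $v$ falsifies $\psi$. If $F$ is true and all terms other than $e_o$ are false, then by induction $e_v$ is true at every true node $v$. In particular $e_o$ is true. Thus the solutions are unchanged.
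\end{proof}

\subsection{Creating and Amplifying the Gap}

\begin{lemma}\label{lem:init}
For large $s$, a $(ks,k,s^{1/k})$-encoding can be constructed in time $s^{O(1)}$.
\end{lemma}
\begin{proof}
Let $\ell=s^{1/k}$. For large $s$ we have $\ell\ge\max(b,2)$. Let $P$ consist of the first $\ell^3$ primes, each of which is at most $\ell^6$. Consider any $V\subseteq\{0,\dots,s-1\}$ with $|V|\le\ell$. The product of the positive differences of its elements is less than $2^{b\ell^2}\le2^{\ell^3}$, so it has fewer than $\ell^3$ prime divisors. Hence some $p\in P$ \emph{separates} $V$, meaning that the elements of $V$ are distinct modulo~$p$.

We use existential variables $x_{j,v}$ for $j\in[k]$ and $0\le v<s$. For $p\in P$ and $\rho\in\{0,\dots,p-1\}^k$, let $B_{p,\rho}$ be a copy of $B$ with its own copy of $Y$. In this copy, replace the literal stating that bit $i$ of $z_j$ equals $\sigma\in\{0,1\}$ by
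\[
\bigvee\{x_{j,v}: v\equiv\rho_j \ (\mathrm{mod}\ p),\ \text{bit $i$ of $v$ equals }\sigma\}.
\]
Our circuit is $\bigwedge_{p\in P}\bigvee_\rho B_{p,\rho}$. It is positive. It has size $s^{O(1)}$, because $|P|\le s^3$ and $p^k\le s^6$. By~\eqref{eq:commute}, a set $S$ is a solution if and only if for every $p$ there is a $\rho$ such that $S$ makes $B_{p,\rho}$ valid.

$(\Rightarrow)$ Let $z$ be good, and let $S=\{x_{j,z_j}:j\in[k]\}$. For each $p$, choose $\rho_j=z_j\bmod p$. The disjunctions in $B_{p,\rho}$ then take exactly the values of the literals under $z$. Hence $S$ is a solution of weight $k$.

$(\Leftarrow)$ Let $S$ be a solution of weight at most $\ell$. Choose a prime $p$ that separates $\{v:x_{j,v}\in S\text{ for some }j\}$, and a $\rho$ for which $S$ makes $B_{p,\rho}$ valid. For each $j$ there is at most one $v\equiv\rho_j \pmod p$ with $x_{j,v}\in S$. Let $z_j$ be this $v$, or $0$ if there is none. Each disjunction is at most the value of the corresponding literal under $z$. Since $B$ has negations on inputs only, $z$ is good.
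\end{proof}

The exponent of this gap tends to zero as $k$ grows, and powering does not change it. The next lemma increases it. Let $N_*=(8K)^{441}$, with $K$ from Proposition~\ref{prop:inc}.

\begin{lemma}[Condensing]\label{lem:condense}
Let $0<\theta\le2/3$, let $\theta'=\min(2/3,\,50\theta/49)$, and suppose that $N^\theta\ge N_*$. An $(N,a,N^\theta)$-encoding can be turned into an $(N',2a,(N')^{\theta'})$-encoding with $N^{2/3}\le N'\le N$ by adding $O(N)$ nodes.
\end{lemma}
\begin{proof}
Choose a prime $p$ with $N^{1/3}<p\le2N^{1/3}$, and identify $[N]$ with a subset of $\F_p^3$. Define
\[
h_1(\alpha,\beta,\gamma)=(\alpha,\beta),\qquad
h_2(\alpha,\beta,\gamma)=(\gamma,\alpha\gamma+\beta).
\]
View $h_1$ as the line $y=\alpha x+\beta$, and $h_2$ as a point on it. Distinct triples give distinct incidences.

Put $N'=2p^2$, so that $N^{2/3}\le N'\le8N^{2/3}\le N$. Put $M=(N')^{\theta'}$, so that $M\le2p^{4/3}$. Let $T_1$ and $T_2$ have at most $M$ elements each. By Proposition~\ref{prop:inc}, the number of triples with $h_1$ in $T_1$ and $h_2$ in $T_2$ is at most
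\[
KM^{22/15}\le K(8N^{2/3})^{22\theta'/15}\le8KN^{44\theta'/45}\le8KN^{440\theta/441}\le N^\theta.
\]
Now apply Lemma~\ref{lem:subst} with $D=2$ and $q=p^2$.
\end{proof}

\begin{proposition}\label{prop:twothirds}
There is a computable function $a(k)$ such that, for large $s$, an $(N,a(k),N^{2/3})$-encoding with $s\le N\le s^3$ can be constructed in time $s^{O(1)}$.
\end{proposition}
\begin{proof}
Since $ks\le s^2$, Lemma~\ref{lem:init} gives an $(N_0,k,N_0^{1/(2k)})$-encoding with $N_0=ks$. Let $t$ be the least integer with $(50/49)^t/(2k)\ge2/3$, and apply Lemma~\ref{lem:condense} $t$ times. Throughout, the number of variables is at least $s^{(2/3)^t}$ and the exponent is at least $1/(2k)$. So the lemma applies for large $s$. We obtain an $(N_1,2^tk,N_1^{2/3})$-encoding of size $s^{O(1)}$ with $s^{(2/3)^t}\le N_1\le s^2$.

Let $r$ be least with $N_1^r\ge s$, and apply Lemma~\ref{lem:product}. Since $N_1^{r-1}<s$, the size grows by a factor of at most $2s$, and $N=N_1^r$ is at most $s^3$. Moreover, $r\le r_0=\lceil(3/2)^t\rceil$. We can therefore take $a(k)=(2^tk)^{r_0}$.
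\end{proof}

The last step uses walks on an expander~\cite{AKS87}. We take a Cayley graph whose generators form a standard small-bias set~\cite{AGHP92}.

\begin{lemma}[Walks]\label{lem:walk}
Let $d\ge2$ and $N\ge(8d^2)^{15d}$. An $(N,a,N^{2/3})$-encoding can be turned into an $(n,3da,\ell)$-encoding by adding $O(dN)$ nodes, where $\ell$ is an integer,
\[
N^{1/5}\le n\le N,\qquad\text{and}\qquad \max\bigl(n^{1-2/d},N^{1/(5d)}\bigr)\le\ell<n.
\]
\end{lemma}
\begin{proof}
Choose a prime $p$ with $N^{1/(5d)}<p\le2N^{1/(5d)}$. A \emph{walk} is given by a vertex $v_0\in\F_p^d$ and $2d$ pairs $(u_j,t_j)\in\F_p^2$. It visits $v_0,\dots,v_{2d}$, where
\[
v_j=v_{j-1}+(u_j,\,u_jt_j,\,\dots,\,u_jt_j^{d-1}).
\]
There are $p^{5d}>N$ walks. Identify $[N]$ with $N$ of them, and let $h_j$ return $v_j$, for $0\le j\le2d$.

Let $A$ be the transition matrix of one uniformly random step. The additive characters of $\F_p^d$ form an orthogonal eigenbasis of $A$. The eigenvalue of the character indexed by $\xi=(\xi_0,\dots,\xi_{d-1})$ is
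\[
\mathbb E_{u,t}\exp\Bigl(\frac{2\pi\mathrm i}{p}\,u\sum_{i}\xi_it^i\Bigr)
=\Pr_t\Bigl[\sum_i\xi_it^i=0\Bigr].
\]
For $\xi\ne0$ this is at most $(d-1)/p$. Thus $A=J+E$, where $J$ is the orthogonal projection onto constant vectors and $\|E\|\le(d-1)/p$.

Let $T_0,\dots,T_{2d}\subseteq\F_p^d$ have at most $p^{d-1}$ elements each, and let $\Pi_j$ be the coordinate projection onto $T_j$. We have $\|\Pi_{j-1}J\Pi_j\|=\sqrt{|T_{j-1}||T_j|}/p^d\le1/p$, and hence $\|\Pi_{j-1}A\Pi_j\|\le d/p$. The fraction of walks with $v_j\in T_j$ for all $j$ is
\[
p^{-d}\,\mathbf 1^{\mathsf T}\Pi_0A\Pi_1\cdots A\Pi_{2d}\mathbf 1\le(d/p)^{2d}.
\]
Their number is therefore at most $d^{2d}p^{3d}\le(8d^2)^dN^{3/5}\le N^{2/3}$.

Apply Lemma~\ref{lem:subst} with $D=2d+1\le3d$ and $q=p^d$. This gives $n=(2d+1)p^d$ and $\ell=p^{d-1}$. Clearly $p\le\ell<n$ and $N^{1/5}\le n\le(2d+1)2^dN^{1/5}\le N$. Since $p\ge2d+1$, we also have $n^{1-2/d}\le(2d+1)p^{d-2}\le\ell$.
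\end{proof}

\subsection{Completeness}

Each transformation above takes time polynomial in the sizes of the circuits involved. In particular, all primes are polynomially bounded in $s$ and can be found by trial division.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and (c)]
Membership was noted in Section~\ref{sec:prelim}, so we show hardness. Let $a=a(k)$ be as in Proposition~\ref{prop:twothirds}. Let $d\ge2$ be computable from $k$, and put $k'=3da$. For large $s$, Proposition~\ref{prop:twothirds} and Lemma~\ref{lem:walk} give an $(n,k',\ell)$-encoding with
\[
n\ge s^{1/5},\qquad k'\le\ell<n,\qquad \ell\ge n^{1-2/d}.
\]
Its size is $s^{O(1)}$, and so at most $n^{c_0}$ for an absolute constant $c_0$.

For (a), choose the least $d\ge2$ with $g(3da)\ge6a$. It exists and is computable from $k$, because $g$ is computable, nondecreasing and unbounded. Then
\[
\frac2d=\frac{6a}{k'}\le\frac{g(k')}{k'},
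\]
so $\ell\ge n^{1-g(k')/k'}$. Lemma~\ref{lem:nf} gives the required instance, of size at most $n^{c_0+1}$ for large $s$.

For (c), take $d=\lceil4/\eps\rceil$, so that $\ell\ge n^{1-\eps/2}$. Apply Lemma~\ref{lem:product} with the constant $r=\lceil2c_0/\eps\rceil$, and then Lemma~\ref{lem:nf}. For large $s$, the result is an $(n^r,(k')^r,\ell^r)$-encoding in normal form of size $m\le n^{r+c_0}$. Since $r\eps/2\ge c_0$, we get
\[
\ell^r\ge n^{r-r\eps/2}\ge n^{r-r\eps+c_0}\ge m^{1-\eps}.
\]
The running time is polynomial in $s$, with an exponent that depends only on $\eps$.
\end{proof}

\section{Preserving the Parameter}\label{sec:random}

The deterministic reduction increases the parameter considerably. With randomness, the parameter need not change at all, and Proposition~\ref{prop:blocks} can be reversed.

\begin{theorem}\label{thm:random}
There is a randomized algorithm with the following behavior. It takes an instance $(\varphi,k)$ of \WSat{} of size $m$ with $u$ existential variables, and an integer $\ell\ge k$. In time polynomial in $m$ and $\ell$, it outputs a formula $\varphi'$ in normal form with $n$ existential variables, where $\ell<n\le12ku\ell$. If $(\varphi,k)$ is a yes-instance, then $\opt(\varphi')\le k$. Otherwise, $\opt(\varphi')>\ell$ with probability at least $1-2^{-m}$.
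\end{theorem}
\begin{proof}
We hash the prefixes of a solution and decode them one at a time, as in sequential decoding of random tree codes~\cite{Woz57}. Let $\varphi=\exists U.\forall Y.C$, and identify $U$ with $[u]$. Let $q$ be the power of two with $6u\ell\le q<12u\ell$, and let $L=k\ell\log q+k+m$.

Independently for each $j\in[k]$, choose a function $h_j:[u]^j\to[q]$ whose values are uniform and $L$-wise independent. For this, take a random polynomial of degree less than $L$ over a binary field with at least $\max(u^k,q)$ elements, and truncate its values. Sampling and evaluation take polynomial time.

For $T_1,\dots,T_k\subseteq[q]$, let $A_0$ contain only the empty tuple, and define
\[
A_j=\{(z,v):z\in A_{j-1},\ v\in[u],\ h_j(z,v)\in T_j\}.
\]
Call the functions \emph{successful} if $|A_j|\le L$ for all $j$ whenever all $T_i$ have at most $\ell$ elements. It suffices to check sets of size exactly $\ell$.

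Fix such sets and an index $j$, and condition on functions $h_1,\dots,h_{j-1}$ for which $|A_{j-1}|\le L$. There are at most $Lu$ candidates for $A_j$. The probability that some $L$ of them are all mapped into $T_j$ is at most
\[
\binom{Lu}{L}(\ell/q)^L\le(\mathrm eu\ell/q)^L\le2^{-L}.
\]
A union bound over the sets and the first failing index shows that the functions are unsuccessful with probability at most $kq^{k\ell}2^{-L}\le2^{-m}$.

Let $X=\{x_{j,v}:j\in[k],v\in[q]\}$, let $X'$ be a copy of $X$, and let $Y_1,\dots,Y_L$ be copies of $Y$. We construct a circuit $G(X',Y_1,\dots,Y_L)$ of polynomial size. It sets $T_j=\{v:x'_{j,v}\text{ is true}\}$ and computes $A_1,\dots,A_k$ in turn. It outputs $1$ as soon as some $A_j$ has more than $L$ elements. Otherwise, it outputs $1$ exactly if, for some $i$, the $i$-th tuple in $A_k$ has $k$ distinct entries and $C$ holds under $Y_i$ with exactly these variables of $U$ true. Consider the positive quantified circuit
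\[
\exists X.\forall X'\,\forall Y_1\cdots\forall Y_L.\
G\vee\bigvee_{j,v}(x_{j,v}\wedge\neg x'_{j,v}).
\]
A set $S$ is a solution if and only if $G$ is valid on every superset of its copy in $X'$.

$(\Rightarrow)$ Let $\{z_1,\dots,z_k\}$ be a solution of $\varphi$ of weight $k$, and let $S=\{x_{j,h_j(z_1,\dots,z_j)}:j\in[k]\}$. For every superset of $S$, either some list exceeds $L$ elements or $(z_1,\dots,z_k)\in A_k$. In both cases $G$ is valid.

$(\Leftarrow)$ Suppose that the functions are successful and that $S$ is a solution of weight at most $\ell$. Set $X'$ to the copy of $S$. No list exceeds $L$ elements. Since the $Y_i$ are disjoint and $G$ is valid, some tuple in $A_k$ is a solution of $\varphi$ of weight $k$.

Lemma~\ref{lem:nf} now gives $\varphi'$, with $n=kq$.
\end{proof}

\begin{corollary}\label{cor:exponent}
Fix $\alpha>0$ and a rational $0<\eps<1$. The following are equivalent for randomized reductions to \Unsat{} with bounded error, where $f$ stands for some computable function.
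\begin{enumerate}
\item[(i)] \WSat{} on $u$ existential variables has a reduction running in time $f(k)u^{\alpha k}m^{O(1)}$.
\item[(ii)] \Gap{} with $\ell\ge n^{1-\eps}$ has a reduction running in time $f(k)n^{\alpha\eps k}m^{O(1)}$.
\end{enumerate}
\end{corollary}
\begin{proof}
Proposition~\ref{prop:blocks} gives $u\le3kn^\eps$, so (i) implies (ii). Conversely, apply Theorem~\ref{thm:random} with $\ell=k\lceil(12ku)^{1/\eps-1}\rceil$. Then $\ell\ge(12ku\ell)^{1-\eps}\ge n^{1-\eps}$ and $n\le2k(12ku)^{1/\eps}$. Thus $n^{\alpha\eps k}$ is at most $u^{\alpha k}$ times a computable function of $k$. The additional error is at most $2^{-m}$, which we make small by padding.
\end{proof}

\section{Answer Set Programming and Further Applications}\label{sec:appl}

The problem of finding a small implicant inside a given implicant is shown to be \EkA-complete in~\cite{HS13}. The running example of that paper is consistency of disjunctive logic programs, and we refer to it for the definitions. Both settings inherit our gap. In this section, $m$ is the size of the instance at hand.

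\begin{corollary}\label{cor:appl}
Fix $0<\eps<1$. For each of the following quantities, it is \EkA-hard to distinguish a value of at most $k$ from a value greater than $m^{1-\eps}$.
\begin{enumerate}
\item[(a)] Given a 3DNF formula $\psi$ and an implicant $X$, the least size of an implicant $S\subseteq X$.
\item[(b)] Given a disjunctive program $P$ and a set $X$ of atoms, the least size of a set $S\subseteq X$ such that $P\cup\{x\leftarrow{}:x\in S\}$ has an answer set.
\end{enumerate}
\end{corollary}
\begin{proof}
Take $\exists X.\forall Y.\psi$ from Theorem~\ref{thm:main}(c), applied with $\eps/2$. The instances below are larger by only a constant factor, which the change of exponent absorbs. For (a), the implicants contained in $X$ are exactly the solutions, and $X$ is one of them.

For (b), we use the saturation technique of Eiter and Gottlob~\cite{EG95}. Represent $\neg y$ by a new atom $\bar y$, and let $w$ be another new atom. For each $y\in Y$, the program contains
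\[
y\vee\bar y\leftarrow,\qquad y\leftarrow w,\qquad\bar y\leftarrow w.
\]
For each term of $\psi$, it contains a rule with head $w$ and the literals of the term as its body. Finally, it contains $w\leftarrow\mathit{not}\ w$.

After the facts $S$ are added, every answer set must contain $w$. So the only candidate is $M=S\cup\{w\}\cup\{y,\bar y:y\in Y\}$. A model of the reduct that is properly contained in $M$ omits $w$. It contains $S$, at least one of $y$ and $\bar y$ for each $y$, and the body of no term rule. Such a model exists exactly if some assignment to $Y$ falsifies $\psi[S]$. Hence $M$ is an answer set if and only if $S$ is a solution.
\end{proof}

The construction of Section~\ref{sec:gap} also applies to W[P] and to the top level of the $*$-$k$ hierarchy.

\begin{corollary}\label{cor:wp}
Let $\ell\ge m^{1-\eps}$ for a fixed $0<\eps<1$, or let $\ell\ge n^{1-g(k)/k}$ for a computable, nondecreasing and unbounded $g$.
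\begin{enumerate}
\item[(a)] For monotone circuits on $n$ variables, it is $\mathrm{W[P]}$-hard to distinguish a minimum satisfying weight of at most $k$ from one greater than $\ell$.
\item[(b)] For circuits $C(W,X)$ in which the $n$ variables of $X$ occur only negatively, it is \EAkW{P}-hard to distinguish the following two cases. In the first, some assignment to $W$ makes $C$ true for all assignments to $X$ of weight at most $\ell$. In the second, for every assignment to $W$, some assignment to $X$ of weight $k$ makes $C$ false.
\end{enumerate}
For bounded $g$, the problem in (a) with $\ell\ge n^{1-g(k)/k}$ is fixed-parameter tractable.
\end{corollary}
\begin{proof}
For (a), start with $Y=\emptyset$, which is the defining problem of W[P]. Only Lemma~\ref{lem:nf} introduces universal variables that are not copies of $Y$. Omitting it leaves a monotone circuit. The last assertion follows by evaluating the circuit on the unions of blocks in Proposition~\ref{prop:blocks}.

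For (b), let $\exists W.\forall U.C_0$ be an instance of the defining problem of \EAkW{P}. Apply the construction for (a) to $\neg C_0$, with $W$ as additional inputs shared by all copies. The construction never inspects the values of these inputs. It yields a circuit $F(W,X)$, positive in $X$, which under every assignment $\omega$ to $W$ is an encoding of the weighted satisfiability of $\neg C_0[\omega]$. Take $C=\neg F$.
\end{proof}

\section{Relating $k$-$*$ to Existing Complexity Classes}\label{sec:relating}

Hardness for \EkA{} excludes an fpt-reduction to \Unsat{} only if $\EkA\ne\text{para-co-NP}$. De Haan and Szeider~\cite{HS13} support this inequality by showing that equality gives a $2^{o(n)}m^{O(1)}$-time reduction from $\exists\forall$-formulas in 3DNF to \Unsat. For the $*$-$k$ hierarchy, they use the analogous reduction to SAT.

Such assumptions now call for some care. Two preprints of October 2026 announce $2^{o(n)}$-time algorithms for 3-SAT~\cite{Claude26,OpenAI26}; see also~\cite{MIT26}. Given such an algorithm, the reduction to SAT exists outright. One guesses the existential variables, runs the algorithm on the negated matrix, and encodes this computation in SAT.

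This observation does not give the reduction to \Unsat, but it makes a weaker assumption desirable. The next theorem provides one and shows that it is also necessary. It does not rely on the two preprints. Its proof adapts the subexponential characterization of $\mathrm{FPT}=\mathrm{W[P]}$ from~\cite{ADF95}, and the elimination of alternations under that equality from~\cite{CFG05}.

\begin{theorem}\label{thm:evidence}
Fix $0<\eps<1$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\EkA=\text{para-co-NP}$.
\item[(ii)] \Gap{} with $\ell\ge m^{1-\eps}$ has an fpt-reduction to \Unsat.
\item[(iii)] Truth of quantified circuits $\exists X.\forall Y.C$ of size $m$ reduces to \Unsat{} in time $2^{o(|X|)}m^{O(1)}$.
\item[(iv)] For every fixed $t$, truth of quantified circuits $Q_1X_1\cdots Q_tX_t.\forall Y.C$ of size $m$ reduces to \Unsat{} in time $2^{o(n)}m^{O(1)}$, where $n=|X_1|+\dots+|X_t|$.
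\end{enumerate}
\end{theorem}
\begin{proof}
Statements (i) and (ii) are equivalent by Theorem~\ref{thm:main}(c) and the trivial inclusion $\text{para-co-NP}\subseteq\EkA$. Statement (iii) is a special case of (iv).

(i)$\Rightarrow$(iii). Suppose that \WSat{} reduces to \Unsat{} in time $f(k)m^c$, with $f$ nondecreasing and $f(k)\ge k$. Let $n=|X|\ge1$. Let $k$ be the largest integer with $f(k)\le n$, or $1$ if there is none. As a function of $n$, this is computable, nondecreasing and unbounded.

Split $X$ into $k$ blocks of size at most $\lceil n/k\rceil$. Introduce one existential variable for each assignment to each block. Replace each $x\in X$ by the disjunction of the new variables whose assignment makes $x$ true, and require a true new variable in every block. Solutions of weight $k$ then correspond exactly to solutions of the original formula. The new size is $O(m+n2^{\lceil n/k\rceil})$, so the assumed reduction takes time $2^{O(n/k)}m^{O(1)}$.

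(iii)$\Rightarrow$(iv). We use induction on $t$, the case $t=0$ being immediate. Write the input as $Q_1X_1.\varphi'$. For every assignment $\alpha$ to $X_1$, the induction hypothesis reduces $\varphi'[\alpha]$ to \Unsat{} in time $T=2^{o(n)}m^{O(1)}$. In time $T^{O(1)}$, construct a circuit $C'(X_1,Y')$ that simulates this reduction and accepts exactly if $Y'$ falsifies the resulting formula. The input is equivalent to $Q_1X_1.\forall Y'.C'$. If $Q_1$ is universal, we are done. Otherwise, (iii) gives a reduction in time $2^{o(n)}T^{O(1)}=2^{o(n)}m^{O(1)}$.

(iii)$\Rightarrow$(i). Write the $k$ indices of a solution in binary, as in the circuit $B$ of Section~\ref{sec:gap}, with $b=\lceil\log m\rceil$ bits each. Then (iii) gives a reduction in time $2^{kb/\iota(kb)}m^{O(1)}$. If $\iota(kb)\ge k$, this is polynomial. Otherwise $kb$ is bounded by a computable function of $k$.
\end{proof}

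Taking $Y=\emptyset$ in (iv), and applying it also to the negated input, gives the following.

\begin{corollary}
Suppose that, for some fixed $t$, quantified circuits with $t$ quantifier blocks and $n$ variables have no $2^{o(n)}m^{O(1)}$-time reduction to SAT. Then none of the problems in Theorem~\ref{thm:main}(a), Theorem~\ref{thm:main}(c) and Corollary~\ref{cor:appl} has an fpt-reduction to \Unsat.
\end{corollary}

\section{Conclusion}\label{sec:concl}

We have shown that the $k$-$*$ hierarchy collapses to a gap problem for positive 3DNF formulas. The gap can be taken up to, but not including, the range $n^{1-O(1)/k}$ in which grouping variables gives an fpt-reduction to \Unsat. Under randomized reductions, the exponent of the best encoding is governed by the ratio $n/\ell$.

Several questions remain. We do not know whether Theorem~\ref{thm:random} can be derandomized with a parameter linear in $k$. We have not separated \EkA{} from para-co-NP under the sole assumption that the Polynomial Hierarchy is infinite. We have also not decided whether the $*$-$k$ hierarchy is strict. Its lowest level now needs evidence of hardness that does not come from 3DNF formulas with one alternation.

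\end{document}
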